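# Exact Capacity Results for the Compound MISO Broadcast Channel: Multiple Descriptions with a Shared Parity Check

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-antenna Gaussian broadcast channel in which the first user has two possible channel vectors and the second user has one. None of the three outputs is a degraded version of another. We introduce a multiple description code in which the two descriptions sent to the first user add up to the codeword of the second, and we prove matching converses. Three capacity results follow. For a mirror-symmetric family of channels, we obtain the capacity region in closed form wherever the first user's rate is at least $\frac12\log_2 3$ bits. This family contains the example of Benammar, Piantanida and Shamai, and the dirty-paper inner bound they evaluate with uncorrelated descriptions turns out not to be tight. For an explicit open set of channels, we obtain the exact sum capacity at all sufficiently large finite powers. For every channel with pairwise linearly independent vectors, we obtain the sum capacity up to a term that vanishes as the power grows.

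## I. Introduction

In the broadcast channel (BC) of Cover [1], one encoder serves several receivers. When the channel is Gaussian and known to the encoder, dirty-paper coding (DPC) achieves the capacity region for any number of antennas [3]. In the compound BC, the encoder knows only a finite list of possible channels for each user. A precoder matched to one entry of the list is mismatched to the others, and the theory of [3] no longer applies.

The smallest multiple-input single-output (MISO) model with this difficulty has two transmit antennas, two possible channels for user 1, and one for user 2. Benammar, Piantanida and Shamai [2] showed that it benefits from multiple description (MD) coding, in which each possible channel of user 1 receives its own description of the message. Their inner and outer bounds do not meet, and they expressed the belief that the inner bound is tight. This paper addresses the capacity problem they left open.

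### A. Related Work

The capacity region of the compound multi-antenna BC is known under a degradedness order between the users [4]. Without such an order, the literature has mainly determined degrees of freedom [5]–[7]. For the present model these give a sum capacity of $\frac34\log P+o(\log P)$. We know of no earlier exact expression, and none for the constant term. Recent work on the general two-receiver BC shows that Marton's inner bound is suboptimal [8] and gives a characterization with unbounded auxiliary alphabets [9]. Neither result evaluates the capacity of a compound channel.

Several of our tools are borrowed.

- Decoding a sum through a shared linear code goes back to Körner and Marton [10]. Padakandla and Pradhan [11] used it in three-user BCs to decode a sum of interfering signals. In our code, the sum is the codeword that carries the receiver's own message.
- Choosing the noise correlation in a converse is due to Sato [12]. Its link to diagonal precoding is due to Yu and Cioffi [13].
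- Khisti, Erez, Lapidoth and Wornell [14] used correlated noises to bound multicast rates over dirty-paper channels. Their achievable rate has the same form as (11) below with $\nu=0$.
- The auxiliary output in our converse adapts Ozarow's argument for MD source coding [15].

### B. Our Contribution

The cost of MD coding in [2] is the correlation between the two descriptions. We show that a shared parity-check matrix removes part of this cost. For Gaussian signals it turns an infinite cost into a finite one, and a suitable layering then meets the converse exactly.

For the example of [2], with orthonormal channels for user 1, the boundary we obtain consists of the line and the arc
$$2R_1+R_2=\log(1+P/2),\qquad 2^{4R_1}+2^{2R_2}=P+2 .$$
This holds for $P\ge6$ and $R_1\ge\frac12$ (Corollary 1). Theorem 3 treats a family of symmetric channels. Theorem 4 gives exact weighted sum capacities for an open set of channels, with no symmetry assumed. Theorem 5 gives them for all channels up to $o(1)$. We do not obtain the whole region for every channel and power, and Section V says what remains open.

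Section II defines the model and states the outer bound. Section III gives the inner bound, and Section IV the capacity results. The longer proofs are in the appendices.

*Notations.* Logarithms are to base 2, and $x^+=\max\{x,0\}$. We put $\mathbf 1=(1,1)^T$ and $\mathbf v=(1,-1)^T$. For a symmetric $2\times2$ matrix $M$, $|M|$ is its determinant and
$$M_{33}\triangleq \mathbf 1^TM\mathbf 1=M_{11}+M_{22}+2M_{12}.$$

## II. Problem Definition

### A. Definition of the Compound MISO BC

The input $\mathbf x\in\mathbb R^2$ has average power at most $P$. The outputs are $\mathbf h_1^T\mathbf x$, $\mathbf h_2^T\mathbf x$ and $\mathbf g^T\mathbf x$, each in white Gaussian noise of unit variance. As in [2], the three vectors are pairwise linearly independent. The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. With vanishing error probability, $W_1$ must be decodable from each of the first two outputs, and $W_2$ from the third. Let $\mathcal C(P)$ be the closure of the set of achievable pairs, and let
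$$C_\omega(P)=\max_{\mathcal C(P)}\,(R_1+\omega R_2).$$

Write $\mathbf g=\alpha_1\mathbf h_1+\alpha_2\mathbf h_2$ and $X_j=\alpha_j\mathbf h_j^T\mathbf x$. After scaling the outputs, the channel is
$$Y_1=X_1+N_1,\qquad Y_2=X_2+N_2,\qquad Z=X_1+X_2+N_3,\tag{1}$$
with noise variances $(\nu_1,\nu_2,\nu_3)=(\alpha_1^2,\alpha_2^2,1)$. A common scaling of all variables changes nothing, so we keep $\nu_3$ general. The power constraint confines the second-moment matrix of $X=(X_1,X_2)$ to a compact convex set $\mathcal K_P=P\mathcal K_1$.

Only the marginal channels matter. We may therefore give $(N_1,N_2)$ any covariance $\Sigma\succ0$ with diagonal $(\nu_1,\nu_2)$, and we call such a $\Sigma$ a *coupling*. With $M=K+\Sigma$, define
$$C_Z(K)=\frac12\log\Big(1+\frac{K_{33}}{\nu_3}\Big),\qquad 
F(K,\Sigma)=\frac12\log\frac{M_{11}M_{22}-(M_{12}^+)^2}{|\Sigma|}.\tag{2}$$

### B. Outer Bound on the Capacity Region

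**Theorem 1 (Outer bound).** *Let $(R_1,R_2)\in\mathcal C(P)$ and $s=\nu_3(2^{2R_2}-1)$. There is $K\in\mathcal K_P$ with $K_{33}\ge s$ such that the following holds for every coupling $\Sigma$ and every $t>0$ with $\Sigma_{33}+t\ge\nu_3$. With $M=K+\Sigma$,*
$$2R_1+\frac12\log\Big(1+\frac{s}{\max\{\nu_3,\Sigma_{33}\}}\Big)\le\frac12\log\frac{(|M|+tM_{11})(|M|+tM_{22})}{t\,(s+\Sigma_{33}+t)\,|\Sigma|}.\tag{3}$$
*If $\Sigma_{33}\le\nu_3$, then also*
$$2R_1+2R_2\le\frac12\log\left[\frac{M_{22}(|M|+tM_{11})}{t\,\nu_3|\Sigma|}\Big(\frac{|M|+tM_{33}}{M_{22}+t}+\nu_3-\Sigma_{33}\Big)\right],\tag{4}$$
*and the same holds with the indices 1 and 2 exchanged.*

*Proof.* See Appendix A. ∎

We allow $t=\infty$ in (3). Its right side is then $\frac12\log(M_{11}M_{22}/|\Sigma|)$.

## III. Multiple Description Coding with a Shared Parity Check

### A. Structured MD Inner Bound

As in [2], $U_0$ is a common description and $U_j$ is a private description for $Y_j$. We require the codeword of user 2 to be $V=U_1+U_2$. An additional layer $V_0$, independent of $(U_0,U_1,U_2)$, also serves user 2. Either of $U_0$ and $V_0$ may be absent. The input is a function of $(U_0,U_1,U_2,V_0)$. Put
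$$\Theta_j=I(U_0U_j;Y_j)-I(U_0U_j;V).$$

**Theorem 2 (Structured MD inner bound).** *Assume one of the following.*

*(a) $U_0,U_1,U_2$ take values in a prime field, the sum defining $V$ is taken in that field, and the input power is less than $P$.*

*(b) $(U_0,U_1,U_2)$ is a nondegenerate real Gaussian vector and $V_0$ is Gaussian. The input is linear in these variables and has power at most $P$, and $X_1+X_2-V$ is a function of $V_0$.*

*If $R_1,R_2'>0$ satisfy*
$$R_2'<I(V;Z),\qquad R_1<\min\{\Theta_1,\Theta_2\},\tag{5}$$
$$2R_1+R_2'<\sum_{j=1}^2I(U_0U_j;Y_j)-I(U_1;U_2|U_0)-I(U_0;V),\tag{6}$$
*then $\big(R_1,\,R_2'+I(V_0;Z|V)\big)\in\mathcal C(P)$.*

*Proof.* See Appendix B. ∎

**Remark 1 (The correlation cost).** At $R_2'=I(V;Z)$, the boundary of (6) is
$$2R_1=\Theta_1+\Theta_2-\Gamma,\qquad \Gamma=H(U_1|U_0V)-H(V|Z).\tag{7}$$
In case (b), differential entropies replace the entropies. This corner satisfies $R_1\le\min_j\Theta_j$ exactly when
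$$\Gamma\ge|\Theta_1-\Theta_2|.\tag{8}$$
The corresponding corner in [2] has $I(U_1;U_2|U_0V)$ in place of $\Gamma$. For $V=U_1+U_2$, that cost equals $H(U_1|U_0V)$ in case (a) and is infinite in case (b).

### B. Gaussian Layering

Fix $K\in\mathcal K_P$ and a coupling with $\Sigma_{33}\le\nu_3$. Let
$$M=K+\Sigma,\qquad c=(-M_{12})^+,\qquad M'=M-c\,\mathbf v\mathbf v^T.$$
Thus $M'=M$ if $M_{12}\ge0$, and $M'$ is diagonal otherwise. Suppose $M'\succ0$, and write
$$\Sigma^{-1}-M'^{-1}=\Lambda+\lambda_3\mathbf 1\mathbf 1^T,\qquad\Lambda=\operatorname{diag}(\lambda_1,\lambda_2).$$
With $\Sigma'=(M'^{-1}+\Lambda)^{-1}$ and $\mathbf w=\Lambda\Sigma'\mathbf 1$, we shall need
$$\lambda_1,\lambda_2>0,\qquad\lambda_3\ge0,\qquad\lambda_3(\nu_3-\Sigma_{33})=0,\qquad w_1w_2\neq0.\tag{9}$$
Under (9), $\Sigma\preceq\Sigma'\prec M'$. Take three independent centered Gaussian layers,
$$X=\mathbf vU_0+X_m+V_0,$$
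where $U_0$ has variance $c$, $X_m$ has covariance $K_m=M'-\Sigma'$, and $V_0$ has covariance $\Sigma'-\Sigma$. Then $X$ has covariance $K$. The private descriptions are
$$U_j=w_j\,\big(M'K_m^{-1}X_m\big)_j,\qquad j=1,2.$$

**Proposition 1.** *Under (9), these variables satisfy assumption (b) of Theorem 2, and the corner (7) is*
$$R_2=C_Z(K),\qquad 2R_1+R_2=F(K,\Sigma).\tag{10}$$
*This pair therefore lies in $\mathcal C(P)$ if $R_1>0$ and (8) holds. Moreover, $U_j=w_j(Y_j'+E_j)$, where $Y'=(Y_1,Y_2)^T-\mathbf vU_0\sim\mathcal N(0,M')$, $E\sim\mathcal N(0,\Lambda^{-1})$ and $U_0$ are independent.*

*Proof.* See Appendix C. ∎

## IV. Capacity Results for the Compound MISO BC

### A. The Capacity Region of Mirror-Symmetric Channels

Let $\mathbf h_{1},\mathbf h_2=r(\cos\varphi,\pm\sin\varphi)^T$ and $\mathbf g=(\gamma,0)^T$. Equivalently,
$$Y_1=B+A+N_1,\qquad Y_2=B-A+N_2,\qquad Z=B+N_3,\qquad \mathbb E B^2+\mathbb EA^2/\tau\le S.$$
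Here $N_1,N_2$ have unit variance, $N_3$ has variance $\nu=r^2\cos^2\varphi/\gamma^2$, $\tau=\tan^2\varphi$, and $S=Pr^2\cos^2\varphi$.

For a rate $R_2$ with $s=\nu(2^{2R_2}-1)\le S$, put
$$a=\tau(S-s),\qquad z=s+\nu,\qquad u=a+1-\nu,$$
and define
$$f(R_2)=\begin{cases}\dfrac12\log\dfrac{u+z}{1+s},& z\le1-\nu,\\[2mm]
\dfrac14\log\dfrac{(u+z)^2}{4z(1-\nu)},&1-\nu\le z\le u,\\[2mm]
\dfrac14\log\dfrac{u}{1-\nu},&z\ge u.\end{cases}\tag{11}$$

**Theorem 3.** *Let $\nu\le\frac12$ and $\tau\ge1$. Every pair in $\mathcal C(P)$ has $s\le S$ and $R_1\le f(R_2)$. Conversely, $(f(R_2),R_2)\in\mathcal C(P)$ whenever $f(R_2)\ge\frac12\log3$. The same is true whenever $z\le1-\nu$ or $\min\{u,z\}\ge4(1-\nu)$.*

*Proof.* This is model (1) with $X_{1},X_2=(B\pm A)/2$, $\nu_1=\nu_2=\frac14$ and $\nu_3=\nu$. A coupling is determined by $q=\Sigma_{33}\in(0,1)$, and $|\Sigma|=q(1-q)/4$.

*Converse.* For the matrix $K$ of Theorem 1, $B$ has power $s+e$ with $e\ge0$. Since $\tau\ge1$, $A$ has power at most $a-e$. Hence $M_{11}+M_{22}\le(u+z)/2$. For $q\ge\nu$, (3) with $t=\infty$ gives
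$$R_1\le\frac14\log\frac{(u+z)^2}{4(s+q)(1-q)}.\tag{12}$$
The choices $q=(1-s)/2$ and $q=\nu$ give the first two lines of (11).

For $z>u$, take $q=\nu$ and $t=uz/(z-u)$, so that $zt/(z+t)=u$. We have $4|M|\le(u-e)(z+e)\le uz$. The arithmetic mean of the two factors $|M|+tM_{jj}$ is thus at most
$$\tfrac14\big(uz+t(u+z)\big)=\tfrac12zt.$$
Now (3) gives $2^{4R_1}z/\nu\le zu/(\nu(1-\nu))$, which is the third line.

*Achievability.* In each case below, $A$ and $B$ have powers $a$ and $s$.

(i) Let $z\le1-\nu$. Send $W_1$ on $A$ and $W_2$ on $B$ with Gaussian codebooks, and let user 1 treat $B$ as noise.

(ii) Let $u'=\min\{u,z\}\ge4(1-\nu)$. Apply Proposition 1 with $A,B$ uncorrelated and $q=\nu$. Then $Y_1'+Y_2'$ and $Y_1'-Y_2'$ are uncorrelated, with variances $z$ and $u'$. It follows that
$$\lambda_1=\lambda_2=\lambda=\frac2{1-\nu}-\frac2{u'}>0,\qquad
\lambda_3=\Big(\frac1\nu-\frac1{1-\nu}\Big)+\Big(\frac1{u'}-\frac1z\Big)\ge0.$$
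By symmetry, $w_1=w_2=w>0$ and $\Theta_1=\Theta_2$. Since $q=\nu$, we may take $Z=Y_1'+Y_2'$. Thus
$$\operatorname{Var}(V|Z)=\frac{2w^2}{\lambda},\qquad \operatorname{Var}(U_1|V)=\frac{w^2}4\Big(u'+\frac2\lambda\Big),$$
and $\Gamma=\frac12\log\frac{u'}{4(1-\nu)}\ge0$. So (8) holds, and (10) gives $R_1=f(R_2)$.

(iii) Let $f(R_2)\ge\frac12\log3$, outside cases (i) and (ii). If $z\ge u$, then $u\ge9(1-\nu)$, which is case (ii). So $z<u$ and $\xi=\sqrt{z/(1-\nu)}\in(1,2)$. Put $L=(u+z)/(2(1-\nu))$, so that $f(R_2)=\frac12\log(L/\xi)$.

Here we use interference decoding, with independent Gaussian codebooks:
$$B=B_1+B_2+B_0,\qquad A=B_1-B_2+A_0.$$
The codeword $A_0$ carries $W_1$ and has power $u-z$. The message $W_2$ is split among the other three codewords. Each of $B_1,B_2$ has power $(1-\nu)(\xi^2-1)/2$ and rate $\frac12\log\xi$. The codeword $B_0$ has power $1-2\nu$ and rate $\frac12\log\frac{1-\nu}\nu$. These three rates add up to $R_2$.

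User 2 decodes $B_1,B_2$ jointly and then decodes $B_0$. Its multiple-access sum constraint holds with equality, and its individual constraints hold because $\xi\le(1+\xi^2)/2$.

Output $Y_j$ equals $2B_j\pm A_0$ plus noise of variance $2(1-\nu)$, and its decoder recovers $B_j$ and $A_0$ jointly. Their signal-to-noise ratios are $\xi^2-1$ and $L-\xi^2$. The sum constraint holds with equality, and the constraint on $B_j$ is $\xi\le\xi^2$. The constraint on $A_0$ is $L/\xi\le L-\xi^2+1$, that is, $L/\xi\ge\xi+1$. It holds because $L/\xi\ge3$. ∎

In the example of [2], $\mathbf h_1,\mathbf h_2$ are orthonormal and $\mathbf g$ is a unit vector orthogonal to $\mathbf h_1+\mathbf h_2$. After changing the sign of $\mathbf h_2$, this is the case $\nu=\frac12$, $\tau=1$, $S=P/2$.

**Corollary 1.** *For this channel and $P\ge6$, a pair with $R_1\ge\frac12$ and $R_2\ge0$ lies in $\mathcal C(P)$ if and only if*
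$$\begin{aligned}2R_1+R_2&\le\log(1+P/2)&&\text{when } R_2\le\tfrac12\log(1+P/2),\\ 2^{4R_1}+2^{2R_2}&\le P+2&&\text{when } R_2\ge\tfrac12\log(1+P/2).\end{aligned}$$
*For $P\ge10$, the sum capacity is $\frac14\log\frac{4(P+2)^3}{27}$.*

*Proof.* The two inequalities are the second and third lines of (11). Case (ii) achieves the arc wherever $R_1\ge\frac12$. For $P\ge6$ this includes the point where the arc meets the line. Time sharing with the point $R_2=0$ of case (i) gives the line.

On the outer bound, $R_1+R_2$ is largest at $2^{4R_1}=(P+2)/3$. This point has $R_1\ge\frac12$ when $P\ge10$. ∎

On the remaining part of the boundary, where $R_1<\frac12$, the rate $R_2$ lies between $\frac12\log(P-2)$ and $\frac12\log(P+1)$. That part is thus located to within $O(1/P)$ bits.

**Remark 2 (MD-DPC is not tight).** In [2], MD-DPC with uncorrelated descriptions is evaluated with the beam of user 1 orthogonal to $\mathbf g$. Its rate $R_1$ then does not depend on $\nu$, while $R_2=\frac12\log(1+s/\nu)$. We may therefore let $\nu\to0$ in (12) with $s$ fixed. Returning to $\nu=\frac12$, that scheme satisfies
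$$2R_1+R_2\le\log(1+P/2)-\Delta(s),\qquad 
\Delta(s)=\begin{cases}\frac12\log\frac{(1+s)^2}{1+2s},&s\le1,\\[1mm] \frac12\log\frac{4s}{1+2s},&s\ge1.\end{cases}$$
The loss $\Delta(s)$ is continuous, is positive for $s>0$, and tends to $\frac12$ bit. Even with time sharing, the scheme meets the line of Corollary 1 only at $R_2=0$.

The 2014 version of [2] also considers fully correlated descriptions and evaluates $I(U_1;U_2|U_0V)$ as a differential entropy. For the Gaussian variables used there, this mutual information is infinite, so we do not compare with that expression.

### B. Exact Sum Capacity for an Open Set of Channels

Let $a_j=\alpha_j\mathbf h_j^T\mathbf g/\|\mathbf g\|^2$, so that $a_1+a_2=1$. When $0<a_1<1$, let $\varphi_j\in(0,\pi/2)$ be the angle between the lines spanned by $\mathbf h_j$ and $\mathbf g$, and put $\tau=\tan\varphi_1\tan\varphi_2$. Let $\Sigma_\sigma$ be the coupling with off-diagonal entry $\sigma$, and define
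$$\bar\sigma=\tfrac12(\nu_3-\nu_1-\nu_2),\qquad 
\mathcal I=\Big[\min\{0,\bar\sigma\},\ \min\{\bar\sigma,\tfrac12\sqrt{\nu_1\nu_2}\}\Big].$$
The interval $\mathcal I$ is the single point $\bar\sigma$ when $\alpha_1^2+\alpha_2^2\ge1$.

**Theorem 4.** *Let $\omega\ge1$, and suppose that*
$$|\alpha_1^2-\alpha_2^2|<1,\qquad0<a_1<1,\qquad(\tau-1)|a_1-a_2|<2\omega-1.\tag{13}$$
*There is a finite $P_0$ such that, for every $P\ge P_0$,*
$$C_\omega(P)=\frac12\max_{K\in\mathcal K_P}\ \min_{\sigma\in\mathcal I}\ \big[F(K,\Sigma_\sigma)+(2\omega-1)C_Z(K)\big].$$

*Proof.* See Appendix D. ∎

The case $\omega=1$ is the sum capacity. Conditions (13) are open. They hold for every mirror-symmetric channel, whatever $\nu$ and $\tau$ are.

### C. High-Power Sum Capacity of Every Channel

Call three nonnegative numbers *balanced* if none exceeds the sum of the other two. Define
$$T(K)=\begin{cases}K_{11}K_{22}K_{33},&K_{11},K_{22},K_{33}\text{ balanced},\\ |K|\max\{K_{11},K_{22},K_{33}\},&\text{otherwise.}\end{cases}$$
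Let $D=\nu_1\nu_2-\bar\sigma^2$ if $\nu_1,\nu_2,\nu_3$ are balanced. Otherwise let $D$ be the product of the two smallest of them. In each definition, the two expressions agree on the boundary between the cases.

**Theorem 5.** *For all pairwise linearly independent $\mathbf h_1,\mathbf h_2,\mathbf g$ and all $\omega\ge1$, as $P\to\infty$,*
$$C_\omega(P)=\frac{2\omega+1}4\log P+\max_{K\in\mathcal K_1}\Big[\frac14\log\frac{T(K)}{\nu_3D}+\frac{\omega-1}2\log\frac{K_{33}}{\nu_3}\Big]+o(1).$$

*Proof.* See Appendix E. ∎

## V. Summary and Discussion

The compound MISO BC admits exact capacity formulas at finite power, although its outputs are not ordered. The optimal schemes use both ideas of [2], multiple descriptions and interference decoding. The additional ingredient is a parity check shared by the two descriptions and their sum.

Three questions remain open. The first is the exact boundary at small $R_1$, where (8) fails. The second is the boundary for weights $\omega<1$ outside the family of Theorem 3. The third is the exact value of the $o(1)$ term in Theorem 5 when (13) fails.

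## Appendix A: Proof of Theorem 1

Take a sequence of codes achieving $(R_1,R_2)$. Pass to a subsequence along which the time-averaged second-moment matrix of $X$ converges to some $K\in\mathcal K_P$. Below, all variables are blocks of length $n$, entropies are divided by $n$, and $o(1)$ terms are omitted. Put $Y=(Y_1,Y_2)$ and $N=(N_1,N_2)$. When $\Sigma_{33}\le\nu_3$, realize $Z$ as $Y_1+Y_2$ plus independent noise.

Fano's inequality gives $R_1\le I(W_1;Y_j)$ and $R_2\le h(Z|W_1)-h(N_3)$. The latter implies $s\le K_{33}$. With the conditional entropy power inequality [19], it also implies
$$h(X_1+X_2+N'|W_1)\ge\tfrac12\log2\pi e(s+\nu')\tag{14}$$
for independent white Gaussian noise $N'$ of variance $\nu'\ge\nu_3$. Consequently,
$$h(Y|W_1)-h(N)\ge I(X;Y_1+Y_2|W_1)\ge\frac12\log\Big(1+\frac s{\max\{\nu_3,\Sigma_{33}\}}\Big).\tag{15}$$
The last step uses data processing if $\Sigma_{33}\le\nu_3$, and (14) otherwise.

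Let $N_t$ be independent white Gaussian noise of variance $t$.

*Proof of (3).* Put $J=Y_1+Y_2+N_t$. Since $I(Y_1;Y_2|J,W_1)\ge0$,
$$2R_1\le\sum_jI(W_1;Y_j,J)\le\sum_jh(Y_j,J)-h(Y,J|W_1)-h(J|W_1).$$
The second-moment matrix of $(Y_j,J)$ has determinant $|M|+tM_{jj}$, which bounds $h(Y_j,J)$ from above. Next, $h(Y,J|W_1)=h(Y|W_1)+h(N_t)$ is bounded below by (15). Finally, (14) with $\nu'=\Sigma_{33}+t$ bounds $h(J|W_1)$. Together these give (3).

*Proof of (4).* Now put $J=Y_2+N_t$. Fano's inequality and (15) give
$$2R_1+2R_2\le h(Y_1)+h(Y_2)-h(N)-h(N_3)+h(Z|W_1)-I(Y_1;Y_2|W_1).$$
By data processing,
$$I(Y_1;Y_2|W_1)\ge I(Y_1;J|W_1)\ge h(J|W_1)-h(J|Y_1).$$
Also,
$$h(Z|W_1)-h(J|W_1)=h(Z|J,W_1)-h(J|Z,W_1)\le h(Z|J)-h(N_t).$$
Therefore
$$2R_1+2R_2\le h(Y_1,J)+h(Y_2)+h(Z|J)-h(N)-h(N_3)-h(N_t).$$
The best linear estimate of $Z$ from $J$ has mean square error $\frac{|M|+tM_{33}}{M_{22}+t}+\nu_3-\Sigma_{33}$. The Gaussian maximum-entropy bounds now give (4). ∎

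## Appendix B: Proof of Theorem 2

### A. Finite Fields

*Choice of hash rates.* In terms of entropies, the bounds in (5) and (6) are
$$\begin{aligned}
I(V;Z)&=H(V)-H(V|Z),\\
\Theta_j&=H(U_0|V)+H(U_1|U_0V)-H(U_0U_j|Y_j),\\
\text{right side of (6)}&=H(V)+2H(U_0|V)+H(U_1|U_0V)-\textstyle\sum_jH(U_0U_j|Y_j).
\end{aligned}\tag{16}$$
These identities also prove (7). For small $\epsilon>0$, set
$$k_c=H(U_0|V),\qquad k_0=\min\{H(V)-R_2'-\epsilon,\ H(U_1|U_0V)\},\qquad k_3=H(V)-k_0,$$
$$k_j=\big(H(U_0U_j|Y_j)+R_1+\epsilon-k_c-k_0\big)^+,\qquad j=1,2.$$
These numbers are nonnegative and satisfy
$$k_c+k_0+k_j>H(U_0U_j|Y_j)+R_1,\qquad k_3>R_2',\qquad k_0+k_3>H(V|Z)+R_2',\tag{17}$$
$$k_0+k_3\le H(V),\qquad k_c\le H(U_0|V),\qquad k_0+k_1+k_2\le H(U_1|U_0V).\tag{18}$$

Only the last inequality needs comment. It is immediate if $k_1=k_2=0$. If exactly one $k_j$ is positive, it follows from $R_1<\Theta_j$. If both are positive, then $R_1<\Theta_j$ forces $k_0=H(V)-R_2'-\epsilon$, and the inequality follows from (6).

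Multiply all five rates by a factor slightly less than one. Then (17) still holds, and each inequality in (18) is strict unless both its sides are zero.

*Codebook generation.* Let $p$ be the field size. For $i\in\{c,0,1,2,3\}$, draw a matrix $\mathbf G_i$ with $n$ columns and $\lfloor nk_i/\log p\rfloor$ rows. For each message $m_1$, draw vectors $\mathbf s_c(m_1),\mathbf s_0(m_1),\mathbf s_1(m_1),\mathbf s_2(m_1)$. For each message $m_2$ of rate $R_2'$, draw $\mathbf s_3(m_2)$. Draw one further vector $\mathbf d$. All entries are independent and uniform. The rest of user 2's message selects $V_0^n$ from an independent i.i.d. codebook.

*Encoding.* Draw $(U_0^n,U_1^n,U_2^n)$ from the i.i.d. law conditioned on
$$\begin{aligned}
\mathbf G_0V^n&=\mathbf d,&\mathbf G_3V^n&=\mathbf s_3(m_2),&\mathbf G_cU_0^n&=\mathbf s_c(m_1),\\
\mathbf G_0U_1^n&=\mathbf s_0(m_1),&\mathbf G_1U_1^n&=\mathbf s_1(m_1),&\mathbf G_2U_2^n&=\mathbf s_2(m_1).
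\end{aligned}\tag{19}$$
Form the input symbol by symbol. Send zero if (19) has probability zero or the input violates the power constraint. By linearity, (19) implies the further equation
$$\mathbf G_0U_2^n=\mathbf d-\mathbf s_0(m_1).\tag{20}$$
This equation costs the encoder nothing, and it is the source of the gain.

*Reduction to i.i.d. sequences.* We follow the method of [16]. Fix the messages. In the *ideal experiment*, $(U_0^n,U_1^n,U_2^n)$ is i.i.d. and independent of the matrices, and the six right sides of (19) are defined by those equations. Everything else is as before.

We use the leftover hash lemma [17] in its standard i.i.d. form. Let $(Q^n,O^n)$ be i.i.d. on finite alphabets. Let $Q^n$ be hashed at a rate less than $H(Q|O)$ by an independent random map that is 2-universal for each value of $O^n$. Then, up to vanishing total variation, the hash value is uniform and independent of $O^n$ and the map.

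By (18), the lemma applies to each of the following:

1. $\big(\mathbf G_0U_1^n,\ \mathbf G_1U_1^n,\ \mathbf G_2(V^n-U_1^n)\big)$, given $(U_0^n,V^n)$;
2. $\mathbf G_cU_0^n$, given $V^n$;
3. $(\mathbf G_0V^n,\mathbf G_3V^n)$.

At each step, the later hash values are functions of the conditioning variables and the matrices. By the triangle inequality, the six vectors are asymptotically uniform and independent of all the matrices. The actual and ideal experiments have the same conditional law given these vectors and matrices. Their total variation distance therefore tends to zero, and it suffices to analyze the ideal experiment. There, the power constraint holds with probability tending to one.

*Decoding.* Fix a small $\eta>0$. Decoder $Y_j$ lists the pairs $(u_0^n,u_j^n)$ whose conditional probability given $Y_j^n$, under the i.i.d. law, is at least $2^{-n(H(U_0U_j|Y_j)+\eta)}$. The list has at most $2^{n(H(U_0U_j|Y_j)+\eta)}$ members. It contains the true pair with probability tending to one.

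The decoder seeks the unique $m_1$ for which some listed pair satisfies its three equations in (19)–(20). For a wrong message, the right sides of these equations are uniform and independent of the list and the matrices. The union bound and the first inequality in (17) give vanishing error probability.

Decoder $Z$ forms the analogous list for $V^n$. It seeks the unique pair $(m_2,v^n)$ with $v^n$ listed, $\mathbf G_0v^n=\mathbf d$ and $\mathbf G_3v^n=\mathbf s_3(m_2)$. A pair with $v^n\ne V^n$ passes with probability $O(2^{-n(k_0+k_3)})$. A pair with $v^n=V^n$ and a wrong message passes with probability $O(2^{-nk_3})$. By (17), the decoder recovers both $m_2$ and $V^n$. It then decodes $V_0^n$ at any rate below $I(V_0;Z|V)$.

Fixing a good realization of all the randomness gives a deterministic code.

### B. Gaussian Variables

Scale the input by a factor slightly less than one. By continuity, this costs arbitrarily little rate. Round each $U_i$ to $\delta\mathbb Z$, and clip at a level so high that the joint entropy and the second moments change by at most $\delta$. Form $V$ and $X$ from the rounded variables by the same linear maps. This leaves $I(V_0;Z|V)$ unchanged. For a large prime $p$, the integer sum and the sum modulo $p$ determine each other. Hence part (a) applies for small $\delta$.

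For a $\delta\mathbb Z^k$-valued $Q$ and any observation $O$, adding a uniform dither shows that
$$H(Q|O)+k\log\delta\le\tfrac12\log\det\big(2\pi e(\mathbf E+\tfrac{\delta^2}{12}\mathbf I)\big),$$
where $\mathbf E$ is the error matrix of the best linear estimate. So, as $\delta\to0$, every entropy in (16), corrected by its $\log\delta$ term, has limit superior at most its Gaussian value.

The three terms $H(V)$, $H(U_0|V)$ and $H(U_1|U_0V)$ add up to $H(U_0U_1U_2)$, whose corrected value converges to $h(U_0U_1U_2)$. Each of these three therefore converges. The other terms in (16) have negative signs, and the $\log\delta$ corrections cancel in each line. Thus the strict inequalities (5)–(6) hold for the rounded variables when $\delta$ is small. ∎

## Appendix C: Proof of Proposition 1

Since $\Lambda=\Sigma'^{-1}-M'^{-1}$, we have $\mathbf w=M'^{-1}K_m\mathbf 1$. Put $\tilde U=M'K_m^{-1}X_m$. Then
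$$V=\mathbf w^T\tilde U=\mathbf 1^TX_m.$$
As $\mathbf 1^T\mathbf v=0$, it follows that $X_1+X_2=V+\mathbf 1^TV_0$. Since $K_m\succ0$ and $w_1w_2\ne0$, assumption (b) holds. The corner has $R_2=I(VV_0;Z)=C_Z(K)$.

The cross-covariance of $\tilde U$ and $Y'$ is $M'$, so $E=\tilde U-Y'$ is independent of $Y'$. Its covariance is
$$M'K_m^{-1}M'-M'=M'K_m^{-1}\Sigma'=(\Sigma'^{-1}-M'^{-1})^{-1}=\Lambda^{-1}.$$
Both $E$ and $Y'$ are independent of $U_0$. Therefore $I(U_0;V)=0$, and
$$I(U_0U_j;Y_j)=\frac12\log\frac{M_{jj}}{M'_{jj}}+\frac12\log(1+\lambda_jM'_{jj}),$$
$$I(U_1;U_2|U_0)=\frac12\log\frac{\prod_j(1+\lambda_jM'_{jj})}{\det(\mathbf I+\Lambda M')}.$$
Since $\det(\mathbf I+\Lambda M')=|M'|/|\Sigma'|$, the right side of (6) equals
$$\frac12\log\frac{M_{11}M_{22}\,|M'|}{M'_{11}M'_{22}\,|\Sigma'|}=F(K,\Sigma)-\frac12\log\frac{|\Sigma'|}{|\Sigma|}.$$

Finally, $\Sigma'^{-1}=\Sigma^{-1}-\lambda_3\mathbf 1\mathbf 1^T$ gives $\Sigma'=\Sigma+\theta\,\Sigma\mathbf 1\mathbf 1^T\Sigma$, where $\theta=\lambda_3/(1-\lambda_3\Sigma_{33})\ge0$. By (9), either $\theta=0$ or $\Sigma_{33}=\nu_3$. In both cases,
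$$I(V_0;Z|V)=\frac12\log\Big(1+\frac{\theta\,\Sigma_{33}^2}{\nu_3}\Big)=\frac12\log(1+\theta\,\Sigma_{33})=\frac12\log\frac{|\Sigma'|}{|\Sigma|}.$$
Adding this rate gives (10). ∎

## Appendix D: Proof of Theorem 4

Put $\kappa=2\omega-1\ge1$ and $\Phi(K,\sigma)=F(K,\Sigma_\sigma)+\kappa C_Z(K)$. The first condition in (13) says that $\nu_j+\bar\sigma>0$ for $j=1,2$. Hence, for $\sigma\in\mathcal I$, $\Sigma_\sigma$ is a coupling with $(\Sigma_\sigma)_{33}\le\nu_3$.

### A. The Saddle Point

The function $F$ is continuously differentiable. It is concave in $K$, because
$$M_{11}M_{22}-(M_{12}^+)^2=\max_{m\ge M_{12}}(M_{11}M_{22}-m^2)$$
and $\log\det$ is concave. It is also convex in $\sigma$. Where $M_{12}\le0$ this is clear. Where $M_{12}\ge0$ it is the convexity of $\log(|K+\Sigma|/|\Sigma|)$ in $\Sigma$ [18]. Thus $\Phi$ has a saddle point $(K^*,\sigma^*)$ on $\mathcal K_P\times\mathcal I$.

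After division by $P^{2+\kappa}$, the function $\nu_3^\kappa|\Sigma_\sigma|\,2^{2\Phi(PK,\sigma)}$ converges uniformly on $\mathcal K_1\times\mathcal I$ to
$$\big(K_{11}K_{22}-(K_{12}^+)^2\big)K_{33}^\kappa.\tag{21}$$
By strict concavity of $\log\det$ and of $\log$, all maximizers of (21) have the same $K_{11}$, $K_{22}$ and $K_{33}$. So the maximizer $K^\infty$ is unique, and $K^*/P\to K^\infty$.

To find $K^\infty$, use input coordinates $x$ along $\mathbf g$ and $y$ orthogonal to it, both scaled by $\|\mathbf g\|$. Then
$$X_1=a_1x+by,\qquad X_2=a_2x-by,\qquad b^2=\tau a_1a_2.$$

If $\tau\le1+\kappa$, maximize $|K|K_{33}^\kappa$. The solution has $x,y$ uncorrelated, with powers in the ratio $(1+\kappa):1$. It is positive definite, and $K_{12}=a_1a_2(\mathbb Ex^2-\tau\mathbb Ey^2)\ge0$.

If $\tau>1+\kappa$, maximize $K_{11}K_{22}K_{33}^\kappa$ using the identity
$$x^2+y^2=\frac{X_1^2}{\tau a_1}+\frac{X_2^2}{\tau a_2}+\Big(1-\frac1\tau\Big)(X_1+X_2)^2.$$
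The solution has $K_{11}:K_{22}:K_{33}=a_1:a_2:\frac\kappa{\tau-1}$, so $K_{12}<0$. The last condition in (13) gives $K_{jj}+K_{12}>0$ for $j=1,2$. In particular, this matrix is positive definite.

In each case, the function maximized has the same value and gradient as (21) at the solution. Since (21) is log-concave, that solution is $K^\infty$. Consequently, for $K=K^*$ and uniformly in $\sigma\in\mathcal I$, both $M/P$ and $M'/P$ tend to positive definite limits.

### B. Achievability

We verify (9) and (8) at the saddle point for large $P$. Directly from the definitions,
$$\lambda_3=\frac{M'_{12}}{|M'|}-\frac\sigma{|\Sigma_\sigma|}=-(\ln2)\,\frac{\partial F}{\partial\sigma}.$$
If $\bar\sigma\le0$, then $\sigma^*=\bar\sigma$, so $\lambda_3\ge0$ and $\Sigma_{33}=\nu_3$.

If $\bar\sigma>0$, then $\lambda_3\ge0$ at $\sigma=0$. At the right end of $\mathcal I$ we have $\lambda_3<0$ for large $P$, because $M'_{12}/|M'|=O(1/P)$. The minimizer $\sigma^*$ therefore has $\lambda_3=0$, and $\sigma^*\to0$.

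In both cases, $\sigma^*\to\sigma_0=\min\{0,\bar\sigma\}$ and $M'^{-1}\to0$. Hence
$$\lambda_1\to\frac{\nu_2+\sigma_0}{|\Sigma_{\sigma_0}|}>0,\qquad\lambda_2\to\frac{\nu_1+\sigma_0}{|\Sigma_{\sigma_0}|}>0,\qquad\mathbf w\to\mathbf 1.$$
This proves (9).

By Proposition 1,
$$\Theta_j=\frac12\log\frac{M_{jj}}{M'_{jj}}+\frac12\log\frac{\lambda_j\operatorname{Var}(U_1|V)}{w_j^2},$$
so $\Theta_1-\Theta_2$ stays bounded. The variance $\operatorname{Var}(U_1|V)$ grows linearly in $P$, while $\operatorname{Var}(V|Z)\le\nu_3+\Sigma'_{33}$ stays bounded. Thus $\Gamma\to\infty$ and $R_1\to\infty$, and (8) holds for large $P$. The pair (10) is achievable, and it has $2R_1+2\omega R_2=\Phi(K^*,\sigma^*)$.

### C. Converse

Fix $\Sigma=\Sigma_{\sigma^*}$ and $M^*=K^*+\Sigma$. Take $t=|M^*|/M^*_{12}$ if $M_{12}^*>0$, and $t=\infty$ otherwise. Then $t\ge\nu_3$ for large $P$. Let $F_t(K)$ be the right side of (3) with $s$ replaced by $K_{33}$.

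Since $\kappa\ge1$, the ratio $(s+\nu_3)^\kappa/(s+\Sigma_{33}+t)$ increases with $s$. Theorem 1 therefore gives, for every achievable pair,
$$2R_1+2\omega R_2\le\max_{K\in\mathcal K_P}\big[F_t(K)+\kappa C_Z(K)\big].\tag{22}$$

For finite $t$, let $Y\sim\mathcal N(0,M)$ and $J=Y_1+Y_2+N_t$. Then
$$F_t(K)=h(Y_1|J)+h(Y_2|J)+h(J)-h(N)-h(N_t)=\frac12\log\frac{|M|}{|\Sigma|}+I(Y_1;Y_2|J).$$
Gaussian conditional variances are concave in the covariance, so the first expression shows that $F_t$ is concave. Our choice of $t$ makes $\operatorname{Cov}(Y_1,Y_2|J)$ vanish at $K^*$. The nonnegative term $I(Y_1;Y_2|J)$ thus has zero value and zero gradient there. So $F_t$ and $F(\cdot,\Sigma)$ have the same value and gradient at $K^*$.

For $t=\infty$, concavity and this agreement are immediate from (2). In both cases, $K^*$ satisfies the first-order condition for the concave maximization in (22). The maximum is therefore $\Phi(K^*,\sigma^*)$. ∎

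## Appendix E: Proof of Theorem 5

### A. Converse

If $\nu_2>\nu_1+\nu_3$, lower $\nu_2$ to $\nu_1+\nu_3$. Treat $\nu_1$ in the same way. This can only enlarge the capacity region, and it leaves $D$ unchanged. The coupling with $\sigma=\min\{0,\bar\sigma\}$ now has $|\Sigma|=D$ and $\Sigma_{33}\le\nu_3$.

Take optimal rate pairs along any sequence $P\to\infty$. Along a subsequence, the matrices of Theorem 1, divided by $P$, converge to some $K\in\mathcal K_1$. Then
$$\limsup\, 2^{2R_2}/P\le K_{33}/\nu_3.\tag{23}$$
Apply (3) and both versions of (4) with $tP$ in place of $t$. In (3), add $R_2$ to both sides and use the monotonicity in $s$ noted before (22). For every $t>0$ and every labelling $\{i,j,k\}=\{1,2,3\}$, we obtain
$$\limsup\frac{\nu_3D\,2^{4(R_1+R_2)}}{P^3}\le\frac{K_{kk}(|K|+tK_{ii})(|K|+tK_{jj})}{t\,(K_{kk}+t)}.\tag{24}$$
As $t\to\infty$, the right side tends to $K_{11}K_{22}K_{33}$.

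Now suppose that $e=\frac12(K_{kk}-K_{ii}-K_{jj})>0$. Then
$$|K|=K_{ii}K_{jj}-e^2,\qquad eK_{kk}+|K|=(e+K_{ii})(e+K_{jj}).$$
At $t=|K|/e$, the right side of (24) equals $K_{kk}|K|$. If $|K|=0$, the same value is obtained as $t\to0$. Thus the left side of (24) is at most $T(K)$. Together with (23), this proves the converse.

### B. Achievability

By continuity, it suffices to treat $K\in\mathcal K_1$ with $K\succ0$ and $K_{jj}+K_{12}\ne0$ for $j=1,2$. Fix $0\prec K'\preceq K$ with $K-K'$ of rank at most one, and let $\rho'$ be the correlation coefficient of $K'$. Fix also $K^0\succeq0$, and put $\nu_i'=\nu_i+K^0_{ii}$ for $i=1,2,3$.

Apply Theorem 2(b) with $X=(U_1,U_2)^T+V_0$. Here $V_0$ has covariance $K^0$. The pair $(U_1,U_2)$ has covariance $P'K$ and conditional covariance $P'K'$ given $U_0$. The number $P'=P-O(1)$ is chosen to meet the power constraint. The corner (7) has
$$R_2=\frac12\log\frac{PK_{33}}{\nu_3}+o(1),$$
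$$2R_1+R_2=\frac12\log\Big[\frac{P^2K_{11}K_{22}}{\nu_1'\nu_2'}\,(1-\rho'^2)\,\frac{K'_{33}}{K_{33}}\,\frac{\nu_3'}{\nu_3}\Big]+o(1).$$
Here $R_1=\frac14\log P+O(1)$ and $\Theta_j=\frac12\log P+O(1)$, so the corner is achievable for large $P$. Its sum rate is
$$R_1+R_2=\frac14\log\Big[\frac{P^3}{\nu_3}\cdot\frac{K_{11}K_{22}K'_{33}(1-\rho'^2)}{\nu_1'\nu_2'\nu_3/\nu_3'}\Big]+o(1).\tag{25}$$

The numerator of the last fraction in (25) can be brought arbitrarily close to $T(K)$:

- If $K_{12}\ge0$, take $K'=K$.
- If $-\min\{K_{11},K_{22}\}<K_{12}<0$, take $K'=\operatorname{diag}(K_{11}+K_{12},\,K_{22}+K_{12})$.
- If $K_{11}+K_{12}<0$, take $K'=\operatorname{diag}\big(\epsilon,\ K_{22}-K_{12}^2/(K_{11}-\epsilon)\big)$ with $\epsilon$ small. The case $K_{22}+K_{12}<0$ is symmetric.

Its denominator can be brought arbitrarily close to $D$:

- If $\nu_3\ge\nu_1+\nu_2$, take $K^0=0$.
- If $\nu_2\ge\nu_1+\nu_3$, take $K^0=\operatorname{diag}(0,1/\epsilon)$. The case $\nu_1\ge\nu_2+\nu_3$ is symmetric.
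- Otherwise let $\Sigma=\Sigma_{\bar\sigma}$, and take $K^0=\theta\,\Sigma\mathbf 1\mathbf 1^T\Sigma$ with $\theta=-\bar\sigma/\big((\nu_1+\bar\sigma)(\nu_2+\bar\sigma)\big)>0$. Then $\Sigma+K^0$ is diagonal, so $\nu_1'\nu_2'=|\Sigma|(1+\theta\nu_3)=D\nu_3'/\nu_3$.

Letting $P\to\infty$ and then $\epsilon\to0$ completes the proof. ∎
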